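\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\def\G{\Gamma}

\title{Geodetic Cayley graphs with diameter two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{05E30, 05C25}
\keywords{Geodetic graph; Cayley graph; Strongly regular graph}

\begin{abstract}
We study the symmetry of regular graphs with diameter two in which shortest paths are unique, that is, of strongly regular graphs with $\mu=1$. We prove that the pentagon is the only Cayley graph among them, which settles the conjecture on finite geodetic Cayley graphs for diameter two. More generally, we show that a strongly regular graph with $\mu=1$ and $\lambda>0$ has no solvable vertex-transitive group of automorphisms. If $\lambda>0$ is even, then it has no automorphism of order $2$ and is not vertex-transitive at all. This extends Higman's theorem on the Moore graph with valency $57$ to all even $\lambda$.
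\end{abstract}

\maketitle

\section{Introduction}
A connected graph is geodetic if any two vertices are joined by a unique shortest path. It is an open problem whether the complete graphs and the odd cycles are the only finite geodetic Cayley graphs. This was conjectured by Federici \cite{Fed}, and it has been verified by Elder, Piggott, Stober, Thumm, and Wei\ss{} \cite{EPSTW} for all groups of order at most $1024$ and for several infinite families of groups.

This paper deals with diameter two, where, as far as we know, the conjecture was still open. A regular geodetic graph with diameter two is strongly regular with $\mu=1$. If $\lambda=0$, then it is a Moore graph and has valency $2$, $3$, $7$, or $57$ \cite{HS}. Higman proved that a Moore graph with valency $57$ is not vertex-transitive (see \cite[\S3.7]{Cam}). For $\lambda>0$ no example is known, but the divisibility conditions leave infinitely many parameter sets, the smallest open one being $(400,21,2,1)$. Kantor \cite{K77} studied such graphs under the assumption of a rank $3$ group. Further work on them, and on their automorphisms, was done by Deutsch and Fisher \cite{DF} and by Belousov and Makhnev \cite{BM}.

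Our approach comes from Van Dam and Jazaeri \cite{DJ}. To show that the incidence graphs of the known generalized hexagons are not Cayley graphs, they play two facts against each other. A congruence for a trace, in the style of Benson \cite{Ben} and Higman, says that every automorphism maps some point to itself or to a collinear point. The absence of short cycles says that certain automorphisms cannot do so. Yoshiara \cite{Y} and Swartz \cite{Sw} had argued in this way for generalized quadrangles. We observe that the same congruence holds whenever $\mu=1$ and $\lambda>0$, and we confront it with the $4$-cycles that are produced by involutions and by commuting automorphisms.

Section \ref{sec:pre} contains the trace congruence and a modular refinement of it. In Section \ref{sec:even}, we determine the possible fixed subgraphs of an involution for even $\lambda>0$, and then exclude them; see Theorem \ref{thm:even}. In Section \ref{sec:odd}, we turn to odd $\lambda$ and exclude solvable vertex-transitive groups; see Theorem \ref{thm:odd}.

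In the last section, we deduce that the pentagon is the only geodetic Cayley graph with diameter two, and that the pentagon, the Petersen graph, and the Hoffman--Singleton graph are the only vertex-transitive strongly regular graphs with $\mu=1$ and even $\lambda$. We do not settle the conjecture for larger diameter, nor do we exclude nonsolvable vertex-transitive groups for odd $\lambda$.

\section{Preliminaries}\label{sec:pre}
Graphs and groups are finite. Throughout, $\G$ is a (non-complete) strongly regular graph with parameters $(v,k,\lambda,1)$ and adjacency matrix $A$. Thus $\G$ has $v$ vertices and valency $k$, two adjacent vertices have $\lambda$ common neighbors, and two non-adjacent vertices have exactly one. We write $x\sim y$ for adjacency, and $x^g$ for the image of $x$ under an automorphism $g$. A graph is a Cayley graph precisely when some group of automorphisms acts regularly on its vertices. For background, see \cite{BCN}.

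\subsection{Lines and eigenvalues}
Because $\mu=1$, the vertices of every $4$-cycle are mutually adjacent. Hence every edge lies in a unique maximal clique, which we call a \emph{line}. We will constantly use that \emph{every $4$-cycle lies on a line}, and that a vertex outside a line has at most one neighbor on it. Lines have $s+1$ vertices, where $s=\lambda+1$, and every vertex is on $t+1$ lines, for some $t\geq1$. We have
\[
k=s(t+1),\qquad v=1+k(k-s+1),\qquad A^2=(k-1)I+(s-2)A+J.
\]

\begin{lem}\label{lem:ts}
We have $t\geq s$.
\end{lem}
\begin{proof}
Let $x$ and $y$ be non-adjacent, with common neighbor $z$, and let $L$ be a line through $y$ other than $yz$. Then $x$ has no neighbor on $L$. Each of the $s+1$ vertices of $L$ has a common neighbor with $x$. These common neighbors are distinct and mutually non-adjacent, for otherwise one of them would lie on $L$. So $x$ is on at least $s+1$ lines.
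\end{proof}

Suppose now that $s\geq2$. Then $\G$ does not have the parameters of a conference graph, so its eigenvalues other than $k$ are integers $r>0$ and $-m<0$, with $r-m=s-2$ and $rm=k-1$. Put $a=m-1$ and $\Delta=r+m$. Then
\begin{equation}\label{eq:par}
r=a+s-1,\qquad \Delta=2a+s,\qquad st=a(a+s),\qquad v=(k-r)(k+m).
\end{equation}
In particular, $s$ divides $a^2$. So every prime divisor of $s$ divides $a$, and $2\leq a<t$. Moreover, $k-r=ar+1\geq r+a+1=\Delta$, that is,
\begin{equation}\label{eq:two}
2(k-r)\geq k+m.
\end{equation}
If $s$ is odd, then $t=a+a^2/s$ is even, $k$ is odd, and $v$ is even. If $s$ is even, then $a$ and $k$ are even, and $v$ is odd.

If a nonempty set $X$ of vertices induces a regular subgraph with valency $d$, then the usual Rayleigh quotient argument gives
\begin{equation}\label{eq:ratio}
-m+(k+m)\frac{|X|}{v}\ \leq\ d\ \leq\ r+(k-r)\frac{|X|}{v}.
\end{equation}

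\subsection{Fixed subgraphs}
If an automorphism fixes two non-adjacent vertices, then it fixes their common neighbor. So its fixed vertices, if there are any, induce a geodetic graph $F$ with diameter at most two. The maximal cliques of $F$ with at least two vertices are intersections of $F$ with lines of $\G$. The following result is due to Stemple and Kantor; see \cite[Thm.~1.17.1]{BCN}.

\begin{prop}\label{prop:geod}
Let $F$ be a geodetic graph with diameter at most two. Then one of the following holds.
\begin{enumerate}[(i)]
\item Some vertex of $F$ is adjacent to all other vertices.
\item $F$ is strongly regular with $\mu=1$.
\item Exactly two valencies $k_1>k_2$ occur, and $F$ has $k_1k_2+1$ vertices. The vertices with valency $k_2$ form a coclique, the maximal cliques that contain such a vertex have size $2$, and all other maximal cliques have size $k_1-k_2+2$.
\end{enumerate}
\end{prop}

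In case (ii) we denote the parameters of $F$ by $v',k',s',t'$, and so on.

\begin{lem}\label{lem:fix}
Every automorphism of order $2$ of $\G$ fixes a vertex.
\end{lem}
\begin{proof}
Suppose that the involution $g$ does not. Then $x\sim x^g$ for all $x$, since otherwise the common neighbor of $x$ and $x^g$ is fixed. For a neighbor $y$ of $x$ outside the line $xx^g$, the $4$-cycle $x,y,y^g,x^g$ gives a contradiction.
\end{proof}

\subsection{Traces}
Let $s\geq2$. For an automorphism $g$ with permutation matrix $Q$, let $\alpha_0(g)=\tr Q$ be the number of fixed vertices, and let $\alpha_1(g)=\tr QA$ be the number of vertices $x$ with $x\sim x^g$. If $\{\theta,\theta^*\}=\{r,-m\}$, then the projection onto the eigenspace of $\theta$ is
\[
E_\theta=\frac{(A-kI)(A-\theta^*I)}{(\theta-k)(\theta-\theta^*)}.
\]
We put $\chi_\theta(g)=\tr QE_\theta$. This number is both rational and a sum of roots of unity, so it is an integer. Note that $\alpha_0(g)=1+\chi_r(g)+\chi_{-m}(g)$. The next lemma is our analogue of the trace lemma for generalized hexagons in \cite{DJ}.

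\begin{lem}\label{lem:trace}
Let $s\geq2$. Every automorphism $g$ of $\G$ satisfies
\begin{equation}\label{eq:trace}
\alpha_1(g)+m\alpha_0(g)=k+m+\Delta\chi_r(g).
\end{equation}
Consequently, $\tr Q(A+I)\equiv1\pmod\ell$ for every prime divisor $\ell$ of $s$, and $g$ maps some vertex to itself or to a neighbor.
\end{lem}
\begin{proof}
The matrix $A+mI$ has eigenvalues $k+m$, $\Delta$, and $0$, and both sides of \eqref{eq:trace} are equal to $\tr Q(A+mI)$. Since $\ell$ divides $s$ and $a$, we have $k\equiv\Delta\equiv0$ and $m\equiv1$ modulo $\ell$.
\end{proof}

For suitable primes, the trace can be computed exactly. The following is a standard property of $p$-permutation modules. The idea of applying it to a spectral idempotent and an involution is due to Ishida \cite{I}, who used it for the Moore graph with valency $57$. For regular groups, closely related results were obtained by Nelson and Swartz \cite{NS}, building on work of Ott.

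\begin{lem}\label{lem:rank}
Let $s\geq2$ and $\theta\in\{r,-m\}$. Let $g$ be an automorphism of prime order $p$, where $p$ does not divide $\Delta(k-\theta)$, and let $F$ be its set of fixed vertices. Then $\chi_\theta(g)$ is the rank modulo $p$ of the principal submatrix of $E_\theta$ on $F$. In particular, $\chi_\theta(g)=0$ if $F$ is empty.
\end{lem}
\begin{proof}
Let $R$ be the ring of $p$-adic integers. The entries of $E_\theta$ are in $R$, so $W=E_\theta R^v$ is a direct summand of the permutation module $R^v$ of $\langle g\rangle$. By the Krull--Schmidt theorem, $W$ is a direct sum of trivial modules $R$ and regular modules $R\langle g\rangle$. The number of trivial summands is the trace $\chi_\theta(g)$. It is also the dimension over $GF(p)$ of
\[
\overline W=\{w\in W\mid gw=w\}\big/(1+g+\dots+g^{p-1})W.
\]
The corresponding space for $R^v$ has a basis indexed by $F$. On this space $E_\theta$ acts by its principal submatrix on $F$, and the image is $\overline W$.
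\end{proof}

\section{Strongly regular graphs with $\mu=1$ and even $\lambda$}\label{sec:even}
In this section $\lambda>0$ is even, so $s\geq3$ is odd. We suppose that $g$ is an automorphism of order $2$, with fixed subgraph $F$, which is nonempty by Lemma \ref{lem:fix}. Fixed subgraphs of automorphisms were also investigated in \cite{BM}; we derive what we need directly.

The vertices outside $F$ fall into two sets,
\[
T=\{x\mid x\sim x^g\}\quad\text{and}\quad U=\{x\mid x\neq x^g,\ x\not\sim x^g\}.
\]
A vertex $x\in U$ has exactly one neighbor in $F$, namely the common neighbor of $x$ and $x^g$. A vertex $x\in T$ is on exactly one fixed line, and all its neighbors in $F$ are on that line. Every fixed line contains an even number of fixed vertices, because $s+1$ is even. We call a vertex \emph{far} from a line if it is not on the line and has no neighbor on it. If a fixed vertex outside a fixed line has a neighbor on that line, then this neighbor is fixed too.

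\begin{lem}\label{lem:far}
Let $L$ be a fixed line that contains a vertex $x\in T$. Then the $st$ neighbors of $x$ outside $L$ are in $U$, and exactly $st$ vertices of $F$ are far from $L$.
\end{lem}
\begin{proof}
Let $z\sim x$ with $z\notin L$. Then $z\notin F$, and $z\notin T$ because of the $4$-cycle $x,z,z^g,x^g$ that would arise. Let $y$ be the neighbor of $z$ in $F$. Then $y\notin L$, as $z$ has only one neighbor on $L$. A neighbor $y_0\in L$ of $y$ would be fixed and give the $4$-cycle $x,z,y,y_0$. So $y$ is far from $L$. Conversely, a vertex $y\in F$ that is far from $L$ has a unique common neighbor $z$ with $x$, and $z\notin L$.
\end{proof}

\begin{prop}\label{prop:inv}
The set $T$ is empty, and one of the following holds.
\begin{enumerate}[(a)]
\item $F$ consists of a vertex and all its neighbors.
\item $F$ is strongly regular with $s'=s$, $a=st'$, and $v'=k+m$.
\end{enumerate}
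\end{prop}
\begin{proof}
We go through the cases of Proposition \ref{prop:geod}.

\emph{Case (i).} Let $y_0\in F$ be adjacent to all other vertices of $F$. By Lemma \ref{lem:far}, every fixed line through $y_0$ is contained in $F$, so $|F|\equiv1\pmod s$. Suppose that a fixed line $L$ meets $T$. Then $y_0\notin L$, so $L$ does not contain two fixed vertices, and hence it contains none. Thus all of $F$ is far from $L$, and $|F|=st$, which is a contradiction. So $T$ is empty. Every vertex at distance $2$ from $y_0$ now has a neighbor in $F$, and this must be its common neighbor with $y_0$. It follows that (a) holds.

\emph{Case (ii) with $s'=s$.} A fixed line that meets $T$ has no fixed vertices, so that $v'=st$ by Lemma \ref{lem:far}. But $v'\equiv1\pmod s$, so $T$ is empty. Therefore $F$ and $U$ form an equitable partition, with quotient matrix
\[
\begin{bmatrix}k'&k-k'\\1&k-1\end{bmatrix}.
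\]
Its eigenvalue $k'-1$ is an eigenvalue of $\G$, so $k'=r+1=a+s$, that is, $a=st'$. Finally, $v=v'(1+k-k')=v'(k-r)$, so (b) holds.

\emph{Case (ii) with $s'<s$.} Put $e=s't'$. Then $k'=e+s'$ and $v'=1+k'(e+1)$, and the number of vertices of $F$ that are far from a line of $F$ is $v'-(s'+1)(e+1)=e^2$. By Lemma \ref{lem:far}, $st=e^2$. Since $v'\neq st$, there are no fixed lines without fixed vertices. So the fixed lines are precisely those that extend the lines of $F$, and
\[
|T|=\frac{v'(t'+1)(s-s')}{s'+1},\qquad |U|=v's(t-t')=v'(e^2-st').
\]
Let $z\in U$ have $c$ neighbors in $T$, and let $y$ be its neighbor in $F$. The vertices of the line $zy$ other than $y$ are in $U$. Each of the $k'e$ vertices of $F$ at distance $2$ from $y$ has one common neighbor with $z$, and this common neighbor is not on $zy$. Conversely, each of the $st$ neighbors of $z$ outside $zy$ has $s'+1$ neighbors or one neighbor in $F$, according as it is in $T$ or in $U$, and these are all at distance $2$ from $y$. Hence $st+cs'=k'e$, so $c=e$. Counting the edges between $T$ and $U$ gives $|T|e^2=|U|e$, which can be rewritten as
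\[
s(e+2s'+1)=s'^2(e+2t'+1).
\]
If $s'=1$, then $s=(3t'+1)/(t'+3)<3$, which is false. So $s'\geq2$. The number $e+2s'+1$ is coprime to $s'$, so it divides $e+2t'+1$, and hence also $2(t'-s')$. By Lemma \ref{lem:ts} we have $0\leq2(t'-s')<e$. Thus $t'=s'$ and $s=s'^2=t$. But then \eqref{eq:par} gives $(2a+s)^2=5s^2$, which is impossible.

\emph{Case (iii).} An edge of $F$ through a vertex with valency $k_2$ is a maximal clique of $F$, so its line meets $T$. The number of vertices of $F$ that are far from this line is $k_1k_2+1-k_1-k_2$. Hence $(k_1-1)(k_2-1)=st$. Since $F$ is not a star, it is not bipartite, so it also has a maximal clique of size $j=k_1-k_2+2$ that consists of vertices with valency $k_1$. The number of vertices of $F$ that are far from the line of this clique is $k_1k_2+1-jk_2=(k_2-1)^2$, which is less than $st$. By Lemma \ref{lem:far}, this line is contained in $F$, so $k_1-k_2=s-1$. For $b=k_2-1$ we obtain $b(b+s-1)=a(a+s)$. This forces $a<b<a+1$, a contradiction.
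\end{proof}

It remains to compare the two expressions for the trace.

\begin{thm}\label{thm:even}
Let $\G$ be a strongly regular graph with $\mu=1$ and even $\lambda>0$. Then the automorphism group of $\G$ has odd order, and $\G$ is not vertex-transitive.
\end{thm}
\begin{proof}
Since $v$ is even, it suffices to show that $g$ does not exist. Both $\Delta$ and $k$ are odd, so exactly one of $r$ and $-m$ is even. Call it $\theta$. Then Lemma \ref{lem:rank} applies with $p=2$, and
\begin{equation}\label{eq:mod2}
E_\theta\equiv(A+I)^2\equiv A+I+J\pmod2.
\end{equation}
So $\chi_\theta(g)$ is the rank modulo $2$ of the adjacency matrix of the complement of $F$.

In case (a) of Proposition \ref{prop:inv}, this complement consists of an isolated vertex and a complete multipartite graph with $t+1$ parts. So $\chi_\theta(g)\leq t+1$, and in fact $\chi_\theta(g)=t$ because $t$ is even. On the other hand, \eqref{eq:trace} gives $\chi_r(g)=ak/\Delta$, and hence $\chi_{-m}(g)=(a+s)k/\Delta$. Because $s$ has an odd prime divisor, we have $a\geq3$, so $as\geq2a+s$. Therefore both values are at least $(t+1)as/(2a+s)\geq t+1$, a contradiction.

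In case (b), the congruence \eqref{eq:mod2} also holds for the graph $F$. The rank of an idempotent over the $2$-adic integers does not change under reduction modulo $2$. So $\chi_\theta(g)$ is one of the multiplicities $f_1,f_2$ of the eigenvalues $r',-m'$ of $F$. Since $\chi_r(g)+\chi_{-m}(g)=v'-1=f_1+f_2$, it follows that
\[
|f_2-f_1|=|\chi_r(g)-\chi_{-m}(g)|.
\]
By \eqref{eq:trace}, $\chi_r(g)=av'/\Delta=t'v'/(2t'+1)$, so the right-hand side is $v'/(2t'+1)-1$. The adjacency matrix of $F$ has trace zero, which gives
\[
f_2-f_1=\frac{2k'+(v'-1)(s-2)}{\Delta'}.
\]
From $t'\geq s\geq3$ we obtain
\[
\Delta'^2=s^2+4st'\leq5st'\leq15(s-2)^2t'\leq(s-2)^2(2t'+1)^2.
\]
Thus $f_2-f_1>(v'-1)/(2t'+1)>v'/(2t'+1)-1$, which is again a contradiction.
\end{proof}

\section{Strongly regular graphs with $\mu=1$ and odd $\lambda$}\label{sec:odd}
Now let $\lambda$ be odd, so that $s$ is even and $v$ is odd. Suppose that $\G$ has a solvable vertex-transitive group of automorphisms. A Hall $2'$-subgroup of this group and a vertex stabilizer have coprime indices, so the Hall subgroup is still transitive. Hence we may fix a solvable vertex-transitive group $G$ of odd order. Let $N$ be a minimal normal subgroup of $G$. It is elementary abelian of order $q=p^n$, for an odd prime $p$, and the subgraphs induced on its orbits are mutually isomorphic.

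\subsection{The orbits of a minimal normal subgroup}
Consider the neighbors of a vertex $x$ in its own $N$-orbit. They come in pairs $x^h,x^{h^{-1}}$, so their number is even. If $x^h$ and $x^{h'}$ are neighbors from different pairs, then $x,x^h,x^{hh'},x^{h'}$ is a $4$-cycle, and so it lies on a line. Therefore one of the following holds, and the same one holds for all $x$.
\begin{enumerate}[(A)]
\item The neighbors of $x$ in its orbit, if any, all lie on one line through $x$.
\item We have $p\geq5$, and $x$ has exactly two neighbors in its orbit, which are non-adjacent.
\end{enumerate}

\begin{lem}\label{lem:semi}
No nonidentity element of $N$ fixes a vertex.
\end{lem}
\begin{proof}
Suppose that $x\sim y$ and that the stabilizers $N_x$ and $N_y$ differ. They have the same order, so there are $h\in N_x\setminus N_y$ and $h'\in N_y\setminus N_x$. Then $x,y,x^{h'},y^h$ is a $4$-cycle. So the line $xy$ is fixed by $h'$, and it contains at least three vertices of the orbit of $x$. Hence (A) holds, and $xy$ is the line mentioned there.

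Thus, for every $x$, all neighbors $y$ with $N_y\neq N_x$ lie on a single line through $x$. It follows that at least $1+st+s^2t(t-1)$ vertices within distance $2$ of $x$ have stabilizer $N_x$. Since $t\geq3$, this is more than $v/2$. So all vertices have the same stabilizer, which is then trivial.
\end{proof}

In particular, $q$ divides $v$. For $h\in N\setminus\{1\}$, let $X_h=\{x\mid x\sim x^h\}$. This set is a union of $N$-orbits, and it is nonempty by Lemma \ref{lem:trace}.

\begin{lem}\label{lem:cycles}
The following hold.
\begin{enumerate}[(i)]
\item The sets $X_h=X_{h^{-1}}$ partition the vertex set into $(q-1)/2$ parts, which are permuted transitively by $G$.
\item The only neighbors in $X_h$ of a vertex $x\in X_h$ are $x^h$ and $x^{h^{-1}}$.
\item The prime $p$ divides both $k-r$ and $k+m$. Moreover, $p\equiv3\pmod4$, $p\geq11$, $n$ is odd, and $a\geq4$.
\end{enumerate}
\end{lem}
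\begin{proof}
Suppose first that $p$ does not divide $\Delta$. Then $p$ divides exactly one of $k-r$ and $k+m$. Call this factor $K$, so that $q$ divides $K$. Let $h\in N\setminus\{1\}$. By Lemma \ref{lem:rank}, $\chi_r(h)=0$ if $K=k+m$, whereas $\chi_{-m}(h)=0$ and $\chi_r(h)=-1$ if $K=k-r$. In both cases \eqref{eq:trace} gives $\alpha_1(h)=K$. Summing over $h$, we obtain $(q-1)K=vd$, where $d$ is the valency of the subgraph induced on an $N$-orbit. As $d$ is even, \eqref{eq:two} yields $q-1\geq2(k-r)\geq K\geq q$, which is absurd.

So $p$ divides $\Delta$, and hence both $k-r$ and $k+m$. Substituting $2a\equiv-s$ in $4(k+m)=4(a^2+as+s+a+1)$, we find that
\begin{equation}\label{eq:five}
(s-1)^2\equiv5\pmod p.
\end{equation}
In particular, $p$ does not divide $s+1$. By Lemma \ref{lem:semi}, this means that no element $h\neq1$ of $N$ fixes a line.

If (A) held, then for $x\in X_h$ the vertices $x^{h^{-1}},x,x^h$ would lie on a line, and $h$ would fix this line. So (B) holds, which proves (i). If $x,y\in X_h$ are adjacent and $y\neq x^{h^{\pm1}}$, then the $4$-cycle $x,y,y^h,x^h$ lies on a line that is fixed by $h$. This proves (ii).

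By (i), $(q-1)/2$ divides $v$, which is odd. So $p\equiv3\pmod4$ and $n$ is odd. By \eqref{eq:five}, $p$ is not $3$ or $7$, and $s$ is not $2$ or $4$. Since $s$ and $a$ are even and $s$ divides $a^2$, it follows that $a\geq4$.
\end{proof}

\subsection{The centralizer}

\begin{lem}\label{lem:cent}
The centralizer of $N$ in $G$ is $N$.
\end{lem}
\begin{proof}
Suppose that $c\in G\setminus N$ centralizes $N$. By Lemma \ref{lem:trace}, there is a vertex $x$ with $x^c=x$ or $x^c\sim x$. Say $x\in X_h$. As $c$ preserves $X_h$, in the second case $x^c=x^{h^{\pm1}}$, by Lemma \ref{lem:cycles}(ii). After multiplying $c$ by an element of $N$, we may therefore assume that its fixed subgraph $F$ is nonempty.

The group $N$ acts on $F$. By (B), every vertex of $F$ has both a neighbor and a non-neighbor in its own $N$-orbit. This excludes cases (i) and (iii) of Proposition \ref{prop:geod}, so $F$ is strongly regular. Its order $v'$ is divisible by the prime $p\equiv3\pmod4$, so $v'$ is not $5$, $10$, $50$, or $3250$. Hence $F$ is not a Moore graph, and $s'\geq2$. By Lemma \ref{lem:trace}, applied to $F$, every $X_h$ meets $F$, and so $v'\geq q(q-1)/2$.

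We apply the first inequality of \eqref{eq:ratio} to $X_h$, with $d=2$. Since $m\geq5$, this gives
\[
\frac{q-1}2\geq\frac{k+m}{m+2}=\frac{m(r+1)+1}{m+2}\geq\frac{5r+6}7.
\]
Because also $r\geq5$, we obtain
\begin{equation}\label{eq:low}
v'\geq\frac{(5r+6)(10r+19)}{49}>r^2+3r+3.
\end{equation}

Next, the second inequality of \eqref{eq:ratio}, applied to $F$, gives $v'\geq(k'-r)(k+m)$. Since $v'=1+k'(k'-s'+1)$, this is equivalent to
\[
(k'-r-1)(k-k')\leq(s-s')k'.
\]
Here $k'<k$, because $c\neq1$. Suppose that $k'\geq r+3$. Then $s'<s$. From $t'\leq t$ we get $k-k'\geq(s-s')(t+1)$, so $(k'-r-1)(t+1)\leq k'$. Thus
\[
2t\leq(k'-r-1)t\leq r+1=a+s<2t,
\]
which is impossible. So $k'\leq r+2$, and $v'\leq1+k'(k'-1)\leq r^2+3r+3$. This contradicts \eqref{eq:low}.
\end{proof}

\subsection{Semilinear groups}
By Lemmas \ref{lem:cycles}(i) and \ref{lem:cent}, the group $H=G/N$ acts faithfully on $N$, and transitively on the pairs $\{h,h^{-1}\}$ with $h\neq1$. So the affine group $N\rtimes H$ is $2$-homogeneous on $N$. It has odd order, so it is not $2$-transitive. Kantor \cite{K72} proved that a $2$-homogeneous group of degree $q\geq4$ that is not $2$-transitive is permutation isomorphic to a subgroup of $A\Gamma L(1,q)$. Hence $H$ has a cyclic normal subgroup $Z$ of index at most $n$ that acts semiregularly on $N\setminus\{1\}$. The order $z$ of $Z$ is an odd divisor of $q-1$, and $|H|\geq(q-1)/2$, so
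\begin{equation}\label{eq:z}
\frac{q-1}{2n}\leq z\leq\frac{q-1}2,\qquad v\leq|G|\leq qzn.
\end{equation}
By the Schur--Zassenhaus theorem, we may regard $Z$ as a subgroup of $G$. Then $NZ$ is a Frobenius group with kernel $N$, and it is normal in $G$. An element of $NZ\setminus N$ fixes none of the sets $X_h$. So $NZ$ acts semiregularly on the vertices, with $u=v/(qz)\leq n$ orbits.

\begin{thm}\label{thm:odd}
Let $\G$ be a strongly regular graph with $\mu=1$ and odd $\lambda$. Then no solvable group of automorphisms of $\G$ is vertex-transitive.
\end{thm}
\begin{proof}
We continue with the above notation, and first compare $q$ with $a$. From $s^2\leq st=a(a+s)$ we get $s<2a$, so $k<4a^2$. Since $q(q-1)/2\leq v\leq k^2$, it follows that
\begin{equation}\label{eq:qa}
11^n\leq q<6a^2.
\end{equation}
As $n$ is odd and $a\geq4$, this implies that $a\geq4n$.

Let $P\geq11$ be the largest power of $p$ that divides both $k-r$ and $k+m$. It divides $\Delta$ as well. Let $g\in NZ\setminus N$. By Lemma \ref{lem:trace}, $\alpha_1(g)$ is positive and divisible by $P$. It is also divisible by $z$, because $g$ is centralized by a conjugate of $Z$, which acts semiregularly. So $\alpha_1(g)\geq Pz$. Let $d$ be the valency of the subgraph induced on an orbit of $NZ$. Summing $\alpha_1$ over $NZ\setminus\{1\}$ gives
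\[
vd\geq2v+q(z-1)Pz=v\Bigl(2+\frac{P(z-1)}u\Bigr).
\]
On the other hand, $d\leq r+(k-r)/u$ by \eqref{eq:ratio}. Since $k-r=ar+1$ and $u\leq n\leq a/4$, we obtain
\[
P(z-1)\leq ur+k-r\leq\tfrac54(k-r).
\]
By \eqref{eq:z}, $(k-r)^2<v\leq(2nz+1)nz<2(nz+\frac14)^2$. Therefore
\[
P<\frac{5\sqrt2}{4}\cdot\frac{nz+\frac14}{z-1}.
\]
If $n=1$, then $z\geq5$ and $P<3$, which is false. So $n\geq3$. Then $z\geq221$, and hence $P<2n$. Since $P\geq11$ and $n$ is odd, we conclude that $n\geq7$. In particular, $q>P^2$.

Finally, we apply the trace congruence to an element $h\neq1$ of $N$. The number $\alpha=\alpha_1(h)=2v/(q-1)$ is a multiple of $q$, and $\alpha\leq nq$ by \eqref{eq:z}. From $\alpha\geq q$ and \eqref{eq:two} we get $\alpha^2>2v\geq(k+m)^2$, so $\alpha>k+m$.

One of $k-r$ and $k+m$ has $p$-part exactly $P$. Since $q$ divides their product, the other one, say $K$, is divisible by $q/P>P$. So the $p$-part of their difference $\Delta$ is exactly $P$. The positive integer $\alpha-K$ is divisible by $q/P$, and by \eqref{eq:trace} it is divisible by $\Delta$. Thus
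\[
\frac{\Delta}{P}\cdot\frac qP\leq\alpha-K<nq.
\]
This gives $2a<\Delta<nP^2<4n^3$. By \eqref{eq:qa}, $11^n<24n^6$, which is false for $n\geq7$.
\end{proof}

\section{Geodetic Cayley graphs with diameter two}\label{sec:final}
Table \ref{tab:mu1} lists the possibilities for a strongly regular graph with $\mu=1$. The first three graphs are determined by their parameters \cite{HS}, and no graph is known in the last three rows.

\begin{table}[h]
\begin{center}
\begin{tabular}{l r r l c c l}
\hline
$\lambda$ & $k$ & $v$ & Name & Cayley & Vertex-transitive & Reference\\
\hline
$0$ & $2$ & $5$ & Pentagon & Yes & Yes & \\
$0$ & $3$ & $10$ & Petersen & No & Yes & Lemma \ref{lem:fix}\\
$0$ & $7$ & $50$ & Hoffman--Singleton & No & Yes & Lemma \ref{lem:fix}\\
$0$ & $57$ & $3250$ & & No & No & \cite[\S3.7]{Cam}\\
even, $>0$ & odd & even & & No & No & Thm.~\ref{thm:even}\\
odd & even & odd & & No & ? & Thm.~\ref{thm:odd}\\
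\hline
\end{tabular}
\caption{Strongly regular graphs with $\mu=1$}\label{tab:mu1}
\end{center}
\end{table}

Combining Higman's theorem with Theorems \ref{thm:even} and \ref{thm:odd}, we obtain the following.

\begin{thm}\label{thm:vt}
Let $\G$ be a strongly regular graph with $\mu=1$, and let $G$ be a vertex-transitive group of automorphisms of $\G$. If $\lambda$ is even or $G$ is solvable, then $\G$ is one of these graphs:
\begin{itemize}
\item the pentagon,
\item the Petersen graph,
\item the Hoffman--Singleton graph.
\end{itemize}
\end{thm}

Whether the conclusion also holds for odd $\lambda$ and nonsolvable $G$ remains open. For Cayley graphs this case does not arise, so here the classification is complete.

\begin{thm}\label{thm:main}
The pentagon is the only finite geodetic Cayley graph with diameter two. Equivalently, it is the only strongly regular Cayley graph with $\mu=1$.
\end{thm}
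\begin{proof}
Let $\G$ be such a graph, and let $G$ act regularly on its vertices. Since $\G$ is regular and not complete, it is strongly regular with $\mu=1$, by Proposition \ref{prop:geod}. By Lemma \ref{lem:fix}, $G$ has odd order, so it is solvable by the Feit--Thompson theorem \cite{FT}. Of the three graphs in Theorem \ref{thm:vt}, only the pentagon has an odd number of vertices.
\end{proof}

\end{document}
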